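\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\def\PointSet{\mathcal{P}}
\def\QueryRange{\mathcal{Q}}
\def\etal{{\em et al.}}

\begin{document}
\pagestyle{plain}

\title{Dynamic Range Majority Without Candidate Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a changing set of $n$ coloured points on a line, a range
$\alpha$-majority query asks for the colours that account for more
than an $\alpha$-fraction of the points in an interval.  Elmasry, He,
Munro and Nicholson proved that $O(n)$ space suffices for $O((\lg
n)/\alpha)$ query time and $O((\lg n)/\alpha)$ amortized update time.
We give a simpler proof, which stores no lists or summaries of
frequent colours.  Each colour has its own weight-balanced tree, and
the candidates for a query are the colours of the nodes, at one
suitable height, that fit inside the query interval.  The argument
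proves more than the original theorem: updates take $O(\lg n)$
amortized time, and each query may choose its own $\alpha$.  The
extensions to integer coordinates, to higher dimensions and to dynamic
arrays follow with short proofs.
\end{abstract}

\section{Introduction}

A natural way to describe a range of categorical data is to name the
categories that are common in it.  The \emph{range $\alpha$-majority
problem} asks for a data structure that does this quickly.  This paper
concerns the version in which the data change over time.

Let $\PointSet$ be a set of $n$ points, each with a colour.  For an
interval $\QueryRange$ (an axis-aligned box in higher dimensions), write
$\PointSet(\QueryRange)$ for $\PointSet\cap\QueryRange$, and
$\PointSet(\QueryRange,c)$ for the points of colour $c$ in that set.
For $\alpha\in(0,1)$, the colour $c$ is an \emph{$\alpha$-majority}
for $\QueryRange$ if $|\PointSet(\QueryRange,c)| >
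\alpha|\PointSet(\QueryRange)|$.  Three operations are required:

\begin{itemize}
\item $\textsc{Query}(\QueryRange,\alpha)$: List exactly the
  $\alpha$-majorities for $\QueryRange$.
\item $\textsc{Insert}(p,c)$: Add the point $p$, coloured $c$.
\item $\textsc{Delete}(p)$: Discard the point $p$.
\end{itemize}

The main theorem of Elmasry, He, Munro and
Nicholson~\cite[Theorem~1]{EHMN} states that, for points on a line and
any $\alpha$ fixed in advance, an $O(n)$ space structure achieves
$O((\lg n)/\alpha)$ query time and $O((\lg n)/\alpha)$ amortized update
time.  Our purpose is to prove this more simply.

\subsection{Previous Work}

\paragraph{Candidate Lists:}
Karpinski and Nekrich~\cite{KN} introduced the problem together with
the usual plan of attack.  One tree is built over all the points, and
each node lists the colours that are frequent below it.  A query
gathers candidates from these lists, and verifies each in a range
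counting structure for its colour.

Elmasry~\etal~\cite{EHMN} follow this plan.  They show that a query
needs only geometrically shrinking prefixes of the lists in its
highest nodes, and they bound the number of updates that a list
survives.  They rebuild lists in linear time using selection and a
renaming of the colours, and prune the bottom of the tree to save
space.  Wei and Yi~\cite{WY} independently used a similar geometric
decomposition.  Gagie, He and Navarro~\cite{GHN}, working with
compressed arrays, shorten the query argument by letting each list
cover a neighbourhood of its node, so that one list suffices.  Their
lists are still rebuilt periodically, and short ranges are treated
separately.  They also allow a query to use any threshold above the
one fixed in advance.  For static arrays, arbitrary thresholds can be
handled in linear space and $O(1/\alpha)$ time~\cite{BGMNN}.

\paragraph{Mergeable Summaries:}
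The shortest earlier proof that we know is folklore.  It stores a
Misra--Gries summary~\cite{MG} with $O(1/\alpha)$ counters in every
node of the tree; see~\cite{Avnery} for a recent use of the
one-counter case.  For general $\alpha$ it needs the theorem that such
summaries can be merged without accumulating error~\cite{ACHPWY}, a
linear time merge based on selection, and leaf buckets of
$\Theta(1/\alpha)$ points to keep the space linear.  The candidates are
again verified in a counting structure for each colour.  This route has
the merit of giving worst-case update bounds.

\paragraph{Intervals of One Colour:}
Our approach comes from work on neighbouring problems.  De~Berg and
Haverkort~\cite{BH} detect colours with many points in a static range
by testing whether the range contains an interval spanned by
sufficiently many points of one colour.  The work closest to ours is
the dynamic approximate range mode structure of El-Zein, He, Munro,
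Nekrich and Sandlund~\cite{EHMNS}.  It maintains overlapping intervals
for each colour at geometrically increasing frequency scales, and finds
the largest scale at which some interval fits inside the query.  The
idea of keeping such intervals at all scales, and the fact that they
need only linear space and rarely change, are already in that paper.

\subsection{Our Results}

We add a packing observation.  Cut the points of each colour into runs
of $\Theta(\alpha m)$ consecutive points, where $m$ is the number of
points in the query.  If the runs are short enough, every
$\alpha$-majority has a whole run inside the query.  Since runs are
disjoint, only $O(1/\alpha)$ of them fit there, \emph{over all colours
together}, so we can afford to inspect them all.  Moreover, suitable
runs at every scale are already present as the nodes of a
weight-balanced counting tree for each colour.

Thus the counting structures, which each of the proofs above needs for
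verification, can also supply the candidates.  The only addition is a
textbook search tree for intervals at each height.  There are no
summaries to merge or lists to refresh, and no selection, renaming of
colours, pruning or bucketing.  The proof of
Theorem~\ref{thm:main} assumes nothing beyond balanced binary search
trees.  Since the structure does not depend on $\alpha$, it also gives
the stronger bounds in Table~\ref{tab:results}, which to our knowledge
are new.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Source & Input & Space & Query & Update & Choice of $\alpha$\\
\hline
\cite[Thm.~1]{EHMN} & points & $O(n)$ & $O(\frac{\lg n}{\alpha})$ &
  $O(\frac{\lg n}{\alpha})$ & in advance\\
Theorem~\ref{thm:main} & points & $O(n)$ & $O(\frac{\lg n}{\alpha})$ &
  $O(\lg n)$ & per query\\
\hline
\cite[Thm.~2]{EHMN} & integers & $O(n)$ &
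  $O(\frac{\lg n}{\alpha\lg\lg n})$ & $O(\frac{\lg n}{\alpha})$ & in advance\\
Theorem~\ref{thm:int} & integers & $O(n)$ &
  $O(\frac{\lg n}{\alpha\lg\lg n})$ & $O(\lg n)$ & per query\\
\hline
\cite[Thm.~3]{EHMN} & $d$ dimensions & $O(n\lg^{d-1}n)$ &
  $O(\frac{\lg^d n}{\alpha})$ & $O(\frac{\lg^d n}{\alpha})$ & in advance\\
Theorem~\ref{thm:dim} & $d$ dimensions & $O(n\lg^{d-1}n)$ &
  $O(\frac{\lg^d n}{\alpha})$ & $O(\lg^d n)$ & per query\\
\hline
\end{tabular}
\medskip
\caption{\label{tab:results}The bounds of Elmasry~\etal\ and those
proved here.  Query times are worst case and update times are
amortized.  All the structures are deterministic.}
\end{table}

\paragraph{Road Map:}
Section~\ref{sec:one} contains the entire proof of the main theorem.
Sections~\ref{sec:int}, \ref{sec:dim} and~\ref{sec:array} recover the
other three theorems of~\cite{EHMN}, on integer coordinates, higher
dimensions and arrays.

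\paragraph{Assumptions:}
As in~\cite{EHMN}, the model is a word-RAM with words of $\Omega(\lg
n)$ bits, and space is counted in words.  Coordinates and colours can be
compared in constant time.  We take coordinates to be distinct,
breaking ties by a unique identifier if necessary.  Whenever the number
of points has doubled or halved, we rebuild the structure by
reinserting them, which multiplies the number of updates by a constant.
For amortized bounds it is therefore enough to consider $N$ updates
that start from the empty set and never leave more than $n$ points in
it.

\section{\label{sec:one}The Data Structure in One Dimension}

We use a weight-balanced B-tree~\cite{AV} in which the range of an
internal node is bounded by stored separators, so that it need not move
when a point comes or goes.

\begin{definition}\label{def:tree}
A \emph{weight-balanced tree} on a finite set $S\subset\mathbb{R}$ has
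the points of $S$ as its leaves, in order and all at height $0$.  Each
node $v$ stores a \emph{range} $R(v)$ and a \emph{weight}
$w(v)=|S\cap R(v)|$, and the leaves below $v$ are the points of $S\cap
R(v)$.
\begin{enumerate}
\item The range of a leaf $p$ is $[p,p]$.  The range of an internal
  node is a possibly unbounded interval $[l,r)$.  The root is internal
  and has range $\mathbb{R}$.
\item The range of a node of height at least $2$ is partitioned by the
  ranges of its children.  If this node is the root, it has at least
  two children.
\item A node $v$ of height $h$ satisfies
\begin{equation}\label{eq:weight}
8^{h-1}\le w(v)\le 8^h \enspace,
\end{equation}
except that the lower bound is waived at the root.
\end{enumerate}
\end{definition}

By~\eqref{eq:weight}, such a tree has $O(1+|S|)$ nodes, degree at most
$64$, and height $O(\lg n)$ when $|S|\le n$.  Following the search paths
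to $a$ and $b$ splits $S\cap[a,b]$ into the leaf sets of $O(\lg n)$
nodes.  Adding their weights gives $|S\cap[a,b]|$ in $O(\lg n)$ time.

We also need to find the intervals that lie inside a query.  A priority
search tree~\cite{McCreight} would do, but the following standard
structure is enough.

\begin{lemma}\label{lem:contain}
A collection of at most $n$ ranges can be stored in space linear in its
size, with $O(\lg n)$ time insertions and deletions, so that the $k$
ranges contained in a given interval $[a,b]$ can be listed in
$O((k+1)\lg n)$ time.
\end{lemma}

\begin{proof}
Place the ranges at the leaves of a balanced binary search tree,
ordered by left endpoint, with ties broken by memory address.  Each node
keeps as its \emph{key} the least right endpoint below it, which is the
smaller of the keys of its children.  The ranges with left endpoint at
least $a$ form $O(\lg n)$ subtrees.  Explore these, entering only nodes
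whose key is at most $b$.  The leaves entered are the $k$ answers, and
every other node entered is an ancestor of one of them. \qed
\end{proof}

The data structure has three parts:
\begin{itemize}
\item a weight-balanced tree $T$ on $\PointSet$, whose leaves record
  their colours;
\item for each colour $c$ that is present, a weight-balanced tree $T_c$
  on the points of colour $c$;
\item for each height $h$ that occurs, one structure $D_h$ from
  Lemma~\ref{lem:contain}, holding the ranges of the nodes of height
  $h$ of all the trees $T_c$.
\end{itemize}
A balanced search tree on the colours holds a record for each colour
$c$, which points to $T_c$.  Each node of $T_c$ points back to this
record, and is cross-linked with its entry in $D_h$.  The trees $T_c$
have $O(n)$ nodes in total, so the space is $O(n)$.

\subsection{Supporting Queries}

The next lemma is all that we need to know about frequent colours.

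\begin{lemma}\label{lem:pack}
Let $\QueryRange=[a,b]$ contain $m\ge1$ points, and let $h\ge0$ be the
least integer with $2\cdot8^{h+1}>\alpha m$.  Let $I$ be the set of
nodes of height $h$, in all the trees $T_c$, whose ranges are contained
in $\QueryRange$.  Call a point \emph{covered} if it is a leaf of the
subtree of some node in $I$.  Then:
\begin{enumerate}
\item $|I|<128/\alpha$;
\item for each colour $c$, at most $\alpha m$ points of
  $\PointSet(\QueryRange,c)$ are not covered.
\end{enumerate}
\end{lemma}

\begin{proof}
The nodes in $I$ have bounded ranges, so none is a root, and each has
weight at least $8^{h-1}>\alpha m/128$.  Their leaf sets are disjoint
subsets of $\PointSet(\QueryRange)$.  This proves the first claim.

If $h=0$, every point of $\PointSet(\QueryRange)$ is covered.  Otherwise
$2\cdot 8^h\le\alpha m$, by the minimality of $h$.  If $T_c$ has height
less than $h$, then it has at most $8^h$ points altogether.  If not,
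its ranges at height $h$ partition the line.  A range that meets
$\QueryRange$ without lying inside it contains $a$ or $b$.  So the
uncovered points of $\PointSet(\QueryRange,c)$ lie below at most two
nodes of height $h$, and number at most $2\cdot8^h$. \qed
\end{proof}

\begin{lemma}\label{lem:query}
For any $\alpha\in(0,1)$, the data structure answers
$\textsc{Query}(\QueryRange,\alpha)$ in $O((\lg n)/\alpha)$ time.
\end{lemma}

\begin{proof}
Obtain $m$ from $T$, and stop if $m=0$.  Compute $h$, and obtain $I$
from $D_h$ (if there are no nodes of height $h$, then $I$ is empty).
For each colour $c$ with a node in $I$, count
$\PointSet(\QueryRange,c)$ using $T_c$, and report $c$ if the count
exceeds $\alpha m$.  A temporary mark on the record of $c$ prevents
repetitions.

An $\alpha$-majority has more than $\alpha m$ points in $\QueryRange$.
By Lemma~\ref{lem:pack} one of them is covered, so the colour is tested
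and reported.  The time is $O((|I|+1)\lg n)=O((\lg n)/\alpha)$. \qed
\end{proof}

\subsection{Supporting Updates}

The structures $D_h$ hold ranges but not weights, so they change only
when a tree node is created or discarded.  It is a standard property of
weight-balanced B-trees that this is rare~\cite{AV}.  We include a
proof that covers deletions and our form of the tree.

\begin{lemma}\label{lem:tree}
A weight-balanced tree can be maintained in $O(\lg n)$ time per
insertion or deletion, without ever changing the range of an existing
node.  Starting from the empty set, $N$ updates create $O(N/8^h)$ nodes
of height $h$, for each $h$.
\end{lemma}

\begin{proof}
Search for the point, add or remove its leaf, and adjust the weights on
the search path.  Then walk back up the path.  Let $v$ be the current
node, $h\ge1$ its height, and $u=8^{h-1}$.  All lower nodes already
satisfy~\eqref{eq:weight}.  If $v$ violates the weight condition, then
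$w(v)$ is $u-1$ or $8u+1$, and we \emph{repair} $v$ as follows.
\begin{enumerate}
\item If $w(v)=u-1$, replace $v$ and an adjacent sibling by one new
  node, uniting their ranges and their children.  A sibling exists,
  because the parent is the root or has weight at least $8u-1>w(v)$.
\item The node in hand, merged or not, has weight $W\in[2u-1,9u]$.  If
  $W>6u$, replace it by two new nodes.  Divide its list of children as
  evenly by weight as possible, and cut its range where the range of the
  first child of the right part begins.  Each child weighs at most $u$,
  so both new weights are within $u/2$ of $W/2$, and hence lie in
  $[2u,5u]$.
\item If the root was split, put a new root above the two parts.  If a
  merge left the root with one child, discard the root.  That child has
  weight at least $2u-1$, so it has at least two children if $h\ge2$.
\end{enumerate}
A repair takes constant time and changes no weight above height $h$.
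Thus Definition~\ref{def:tree} holds again when the walk ends.

A node of height $h\ge1$ is born with weight at most $6u$.  It is also
born with weight at least $2u-1$, unless it is born as the root, in
which case it remains the root for life.  So at least $u$ updates fall
in its range before it is repaired, and the repair discards it.  Each
update falls in the range of at most one node of height $h$.  Hence there
are at most $N/8^{h-1}$ repairs at height $h$.  Each creates at most two
nodes of height $h$ and one of height $h+1$.  The only other nodes are
the initial root and at most $N$ leaves. \qed
\end{proof}

We can now state the main result.  Fixing $\alpha$ gives Theorem~1
of~\cite{EHMN}.

\begin{theorem}\label{thm:main}
A set of $n$ coloured points on a line can be maintained in $O(n)$
space and $O(\lg n)$ amortized time per insertion or deletion, so that
a range $\alpha$-majority query, for any $\alpha\in(0,1)$ given with the
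query, takes $O((\lg n)/\alpha)$ time in the worst case.
\end{theorem}

\begin{proof}
We have already bounded the space, and Lemma~\ref{lem:query} handles
queries.  To insert or delete a point of colour $c$, update $T$ and
$T_c$, creating $T_c$ if $c$ is new and discarding it if it becomes
empty.  This takes $O(\lg n)$ time.  Whenever a node of height $h$ in
$T_c$ is created or discarded, insert its range into $D_h$ or delete it.
By Lemma~\ref{lem:tree}, summed over colours and heights, $N$ updates
create $O(N)$ nodes, and so discard $O(N)$ nodes.  The total work on the
structures $D_h$ is therefore $O(N\lg n)$. \qed
\end{proof}

\section{\label{sec:int}Faster Queries for Integer Coordinates}

Suppose that the coordinates are integers of $O(1)$ words.  The
algorithm stays the same, and we only speed up counting and interval
reporting.  For counting, \cite{EHMN} uses augmented fusion trees.  We
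use the following later form of that tool.

\begin{lemma}[P\u{a}tra\c{s}cu and Thorup~\cite{PT}]\label{lem:rank}
On a word-RAM with word size $\omega\ge\lg s$, a set of $s$ one-word
integers can be stored deterministically in $O(s)$ space, with
insertion, deletion, successor, rank and select in $O(1+\lg s/\lg\omega)$
time.
\end{lemma}

In our model this time is $O(\lg n/\lg\lg n)$.  The lemma also applies to
integers of $O(1)$ words, since longer words can be simulated with
constant overhead.  For interval reporting we could quote the priority
search tree of Willard~\cite{Willard}, but it is enough to widen the
tree of Lemma~\ref{lem:contain} by standard word packing.

\begin{lemma}\label{lem:fast}
For integer endpoints, the query time in Lemma~\ref{lem:contain} can be
reduced to $O((k+1)\lg n/\lg\lg n)$, with $O(\lg n)$ amortized update
time and shared lookup tables of size $o(n)$.
\end{lemma}

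\begin{proof}
Replace the binary tree by a $(B,2B)$-tree with
$B=\max(2,\lceil\sqrt{\lg n}\,\rceil)$.  Its height is $O(\lg n/\lg B)$,
and an update changes the child lists of $O(1)$ nodes,
amortized~\cite{HM}.  To locate leaves, store the pairs (left endpoint,
address) using Lemma~\ref{lem:rank}, with a sentinel for $-\infty$.
Every node knows its parent and its index among its siblings.  An
internal node stores its children in an array, along with the permutation
that sorts them by key.  This permutation has $O(B\lg B)=o(\lg n)$ bits.
Tables built in $o(n)$ time at each global rebuilding therefore let us,
in constant time, move one entry of the permutation, or find the child
with the $j$-th smallest key among those after the first $i$ children.

For a query, find and test the first leaf with left endpoint at least
$a$, and climb to the root.  At each ancestor, list the children to the
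right of the path in order of key, until a key exceeds $b$.  Explore the
subtrees of the listed children in the same way.  We spend constant time
per node on the path and per ancestor of an answer, as required.

For an update, rebuild each node whose child list changes, and its
parent, in $O(B\lg B)=O(\lg n)$ time.  At every other ancestor at most
one child changes its key.  We reposition that child in the permutation
by binary search, in $O(\lg B)$ time.  This sums to $O(\lg n)$ along the
path. \qed
\end{proof}

\begin{theorem}\label{thm:int}
For integer coordinates, Theorem~\ref{thm:main} holds with query time
$O(\lg n/(\alpha\lg\lg n))$.
\end{theorem}

\begin{proof}
Implement each $D_h$ by Lemma~\ref{lem:fast}.  Beside $T$ and each
$T_c$, keep the same points in the structure of Lemma~\ref{lem:rank}.
The space and update bounds are unchanged.  A query finds $h$ in
$O(\lg\lg n)$ time by binary search in a table of powers of $8$.  It
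lists $O(1/\alpha)$ ranges and makes $O(1/\alpha)$ rank queries, at a
cost of $O(\lg n/\lg\lg n)$ each. \qed
\end{proof}

\section{\label{sec:dim}Extension to Higher Dimensions}

A range tree~\cite{Bentley} produces too many candidates to verify one
by one.  Elmasry~\etal\ filter them with a separate structure for
approximate range counting.  We keep their filtering step, but need no
such structure, because Lemma~\ref{lem:pack} already provides
approximate counts.

\begin{theorem}\label{thm:dim}
For constant $d\ge2$, a set of $n$ coloured points in $d$ dimensions can
be maintained in $O(n\lg^{d-1}n)$ space and $O(\lg^d n)$ amortized time
per update, so that a range $\alpha$-majority query, for any
$\alpha\in(0,1)$, takes $O((\lg^d n)/\alpha)$ time.
\end{theorem}

\begin{proof}
Build a weight-balanced tree on the last coordinate.  In each node,
store the points below it in a $(d-1)$-dimensional structure, with
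Theorem~\ref{thm:main} as the base case.  Each dimension multiplies the
space by $O(\lg n)$.  An update is passed to the $O(\lg n)$ structures on
its search path, and the structure of a new node of height $h$ is filled
by at most $8^h$ insertions.  By Lemma~\ref{lem:tree}, $N$ updates cause
$O(N)$ such insertions per height.  They thus cause $O(N\lg n)$ updates
in dimension $d-1$, and the update bound follows by induction.

Decomposing a query box $\QueryRange$ along its last $d-1$ coordinates
partitions $\PointSet(\QueryRange)$ into $s=O(\lg^{d-1}n)$ parts.  Each
part consists of the points of a one-dimensional structure that lie in
an interval.  By summing over the parts, we can compute
$m=|\PointSet(\QueryRange)|$, or $|\PointSet(\QueryRange,c)|$ for any one
colour $c$, in $O(s\lg n)$ time.

In each nonempty part, find the set $I$ of Lemma~\ref{lem:pack} for the
threshold $\alpha/2$.  Let $g(c)$ be the total weight of the nodes of
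colour $c$ so found.  There are $O(s/\alpha)$ nodes, and finding them and
adding up their weights in a search tree on colours takes $O((s\lg
n)/\alpha)$ time.  Summing the second claim of the lemma over the parts
gives
\[
|\PointSet(\QueryRange,c)|-\alpha m/2\;\le\; g(c)\;\le\;
|\PointSet(\QueryRange,c)| \enspace.
\]
So every $\alpha$-majority has $g(c)>\alpha m/2$, and fewer than
$2/\alpha$ colours pass this test.  We count each of them exactly.  The
total time is $O((s\lg n)/\alpha)=O((\lg^d n)/\alpha)$. \qed
\end{proof}

\section{\label{sec:array}Dynamic Arrays}

In a dynamic array, queries and updates refer to positions, and
inserting or deleting an entry shifts the later ones.  As
in~\cite{EHMN}, we reduce this to integer coordinates by labelling the
entries.  We use the fact that a list can be given increasing labels of
$O(\lg n)$ bits, in linear space, so that the amortized time and number
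of changed labels are $O(\lg n)$ per insertion and $O(1)$ per
deletion~\cite{BCDFZ}.

\begin{theorem}\label{thm:array}
An array of $n$ colours can be maintained in $O(n)$ space so that a
range $\alpha$-majority query, for any $\alpha\in(0,1)$, takes $O(\lg
n/(\alpha\lg\lg n))$ time.  Inserting an entry takes $O(\lg^2 n)$
amortized time, and deleting or recolouring one takes $O(\lg n)$
amortized time.
\end{theorem}

\begin{proof}
Store the labels as points in the structure of Theorem~\ref{thm:int},
and link each leaf of $T$ to its list entry.  The select operation of
Lemma~\ref{lem:rank} converts positions to labels, which gives the query
bound.  During an update, delete all points whose label or colour is
obsolete, and then insert the new ones.  Each costs $O(\lg n)$ amortized
time. \qed
\end{proof}

These bounds imply those of~\cite[Theorem~4]{EHMN}.  For a fixed
threshold with $1/\alpha=o(\lg n)$, the $O((\lg n)/\alpha)$ insertion
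time of~\cite{GHN} is better than ours.

\section{Conclusions}

Dynamic range majority can be solved without recording which colours are
frequent in any range.  A frequent colour has a large subtree of its own
inside the query, and there is room for only a few such subtrees.  This
gives the theorems of Elmasry~\etal\ with a structure that is
independent of the threshold.

Our update bounds, like theirs, are amortized: one update can trigger a
repair at every height.  We leave open whether an equally simple
structure achieves $O(\lg n)$ update time in the worst case.

\begin{thebibliography}{99}

\bibitem{ACHPWY}
Agarwal, P.K., Cormode, G., Huang, Z., Phillips, J.M., Wei, Z., Yi, K.:
Mergeable summaries. ACM Trans. Database Syst. 38(4) (2013)

\bibitem{AV}
Arge, L., Vitter, J.S.: Optimal external memory interval management.
SIAM J. Comput. 32(6) (2003)

\bibitem{Avnery}
Avnery, O.: Efficient Lempel-Ziv prediction with the run-length BWT.
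arXiv:2611.01874 (2026)

\bibitem{BGMNN}
Belazzougui, D., Gagie, T., Munro, J.I., Navarro, G., Nekrich, Y.: Range
majorities and minorities in arrays. Algorithmica (2021).
arXiv:1606.04495

\bibitem{BCDFZ}
Bender, M.A., Cole, R., Demaine, E.D., Farach-Colton, M., Zito, J.: Two
simplified algorithms for maintaining order in a list. In: Proc. ESA
(2002)

\bibitem{Bentley}
Bentley, J.L.: Multidimensional divide-and-conquer. Commun. ACM 23(4)
(1980)

\bibitem{BH}
de Berg, M., Haverkort, H.J.: Significant-presence range queries in
categorical data. In: Proc. WADS (2003)

\bibitem{EHMN}
Elmasry, A., He, M., Munro, J.I., Nicholson, P.K.: Dynamic range
majority data structures. arXiv:1104.5517. Theorem numbers and bounds
refer to the arXiv text.

\bibitem{EHMNS}
El-Zein, H., He, M., Munro, J.I., Nekrich, Y., Sandlund, B.: On
approximate range mode and range selection. In: Proc. ISAAC (2019).
arXiv:1907.08579

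\bibitem{GHN}
Gagie, T., He, M., Navarro, G.: Compressed dynamic range majority and
minority data structures. Algorithmica (2020). arXiv:1611.01835

\bibitem{HM}
Huddleston, S., Mehlhorn, K.: A new data structure for representing
sorted lists. Acta Informatica 17 (1982)

\bibitem{KN}
Karpinski, M., Nekrich, Y.: Searching for frequent colors in rectangles.
In: Proc. CCCG (2008). arXiv:0805.1348

\bibitem{McCreight}
McCreight, E.M.: Priority search trees. SIAM J. Comput. 14(2) (1985)

\bibitem{MG}
Misra, J., Gries, D.: Finding repeated elements. Sci. Comput. Program.
2(2) (1982)

\bibitem{PT}
P\u{a}tra\c{s}cu, M., Thorup, M.: Dynamic integer sets with optimal
rank, select, and predecessor search. In: Proc. FOCS, pp. 166--175
(2014). arXiv:1408.3045

\bibitem{WY}
Wei, Z., Yi, K.: Beyond simple aggregates: indexing for summary queries.
In: Proc. PODS (2011)

\bibitem{Willard}
Willard, D.E.: Examining computational geometry, van Emde Boas trees,
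and hashing from the perspective of the fusion tree. SIAM J. Comput.
29(3) (2000)

\end{thebibliography}

\end{document}
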